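\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\real}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{From the Core to Strong Equilibria in Cost Sharing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hoefer proved that a set cover or uncapacitated facility location
  game with arbitrary cost sharing has a strong equilibrium if and
  only if its core is non-empty, and thus if and only if the natural
  linear relaxation has integrality gap 1. We give one short proof of
  the equivalence for both classes that uses no linear programming.
  Core shares are spent so that, after any deviation, every outsider
  whose money is used is also served. A single core inequality then
  shows that the deviation saves nothing. Duality is needed only to
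  restate the result in terms of the integrality gap. The same proof
  turns core solutions into strong equilibria in all
  connection-restricted facility location games, which Hoefer had
  shown for downward closed restrictions.
\end{abstract}

\section{Introduction}

When does an agreement on who pays how much survive once the players
must also say what they pay for? Coalitional cost sharing games ask
only for the amounts. Their standard solution concept is the
\emph{core}, in which no group is charged more than it would spend on
its own. Strategic games with \emph{arbitrary sharing}, introduced for
network design by Anshelevich et al.~\cite{ADTW}, let each player pledge
money to individual resources. Here stability against groups is
expressed by Aumann's \emph{strong equilibrium (SE)}~\cite{Aumann},
which Epstein et al.~\cite{EFM} studied in connection games. This is
the more demanding concept, because a deviating group can make use of
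the pledges that the others leave in place.

For covering and location problems both concepts are tied to linear
programming. Deng et al.~\cite{DIN} for set cover, and Goemans and
Skutella~\cite{GS} for facility location, showed that the core is
non-empty exactly when a linear relaxation has integrality gap 1. Du et
al.~\cite{Du} recently extended this kind of characterization to
nonlinear games. On the strategic side, Cardinal and Hoefer~\cite{CH}
obtained cheap Nash equilibria when the gap is 1. The main result of
Hoefer~\cite{Hoefer} joins the two lines: in set cover and uncapacitated
facility location games, a SE exists if and only if the core is
non-empty. His proof passes from the core to an integral LP optimum by
the theorems of~\cite{DIN,GS}, obtains payments by complementary
slackness, and certifies stability by a reduced primal-dual pair for
each coalition. Set cover, uncapacitated facility location, and
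facility location with downward closed connection restrictions each
receive their own proof.

We go from the core to a SE directly. After the easy converse in
Section~\ref{sec:core}, Section~\ref{sec:main} gives one argument for
all three classes. Each player spends her core share in such a way
that her money cannot serve others without serving her. After a
deviation, the players who are served therefore finance their own
solution, and by the core inequality they spend at least their shares.
The non-deviating ones spend exactly their shares, so the deviators
save nothing. Downward closure plays no role, and so this implication
holds for all connection restrictions, a case left open
in~\cite{Hoefer}. For completeness we then derive the integrality gap
criterion from LP duality, the only outside theorem we use.
Section~\ref{sec:ext} is not needed for the main result. It shows that
the converse can fail under connection restrictions, and it includes
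Hoefer's sufficient condition for connection games.

Two ingredients have precedents in~\cite{Hoefer}. The appendix of that
paper lets each terminal pay for her own connection first and compares
payments with dual constraints facility by facility. Its proof for
terminal backup games enlarges a deviating coalition by outsiders
whose payments it uses. Our contribution is to see that the first
device makes the second work for covering and location, with the set
of \emph{all} served players as the enlarged coalition, and that this
replaces the linear programs.

\subsection{Preliminaries}

There is a finite set $K$ of players and a finite set $R$ of resources
with costs $c(r) \ge 0$. We extend costs, prices and shares additively
to sets. Each player has a constraint, which a set $B \subseteq R$ may
or may not \emph{satisfy}. We assume that some set satisfies all
players. For $C \subseteq K$ let $\opt(C)$ be the least cost of a set
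that satisfies every member of $C$, and let $R^*$ attain $\opt(K)$. The
\emph{core} consists of the vectors $\gamma \in \real_{\ge 0}^K$ with
$\gamma(K) = \opt(K)$ and $\gamma(C) \le \opt(C)$ for all $C$. The last
condition says that
\begin{equation}
  \label{eq:core}
  \gamma(C) \le c(B) \qquad \text{whenever $B$ satisfies every member of $C$.}
\end{equation}

In the \emph{strategic game} player $k$ chooses payments $s_k : R \to
\real_{\ge 0}$, with total $|s_k|$. Resource $r$ is \emph{bought} in
state $s$ if $\sum_k s_k(r) \ge c(r)$. The cost of player $k$ is $|s_k|$
if the bought set satisfies her, and $\infty$ otherwise. A state is a
\emph{SE} if no non-empty coalition can change its strategies so that
the cost of each member strictly decreases.

In a \emph{set cover game} each resource is a subset of $K$, and $B$
satisfies the players in the union of its sets. Vertex and edge cover
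games are special cases. In a \emph{connection-restricted facility
location (CRFL) game} the resources are facilities $f$ and connections
$(k,f)$, and each facility has a family $\mathcal{A}_f \subseteq 2^K$ of
allowed sets. Here $B$ satisfies $k$ if, for some $f \in B$, the set
$\{j : (j,f) \in B\}$ is allowed at $f$ and contains $k$. An
\emph{uncapacitated (UFL) game} has $\mathcal{A}_f = 2^K$ for all $f$.
Set cover and UFL games have \emph{free disposal}: adding resources
never makes a player unsatisfied.\footnote{Read literally, the rules
  buy every resource of cost 0 in every state. This is harmless under
  free disposal, but under connection restrictions it could exceed a
  capacity before anyone acts. In restricted games we therefore count a
  connection of cost 0 as bought only if its player requests it as part
  of her strategy. In the state constructed for
  Theorem~\ref{theo:main}, the requested connections are those of cost
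  0 in the stars of $R^*$.}

\section{Strong Equilibria and the Core}
\label{sec:core}

We begin with the easy direction, using the proportional deviation
of~\cite{Hoefer}.

\begin{proposition}
  \label{prop:converse}
  In a game with free disposal, the payments $\gamma_k = |s_k|$ of
  every SE $s$ form a core vector.
\end{proposition}

\begin{proof}
  Every player is satisfied in $s$, since otherwise she would gain by
  buying $R^*$ alone. Hence $\gamma(K) \ge \opt(K)$. Suppose that $B$
  satisfies every member of $C$ and $c(B) < \gamma(C)$. Let each $k \in
  C$ with $\gamma_k > 0$ switch to paying the fraction
  $\gamma_k/\gamma(C)$ of every resource in $B$, and nothing else. Then
  $B$ is bought, and each of these players has cost $\gamma_k
  c(B)/\gamma(C) < \gamma_k$, a contradiction. So \eqref{eq:core} holds,
  and in particular $\gamma(K) = \opt(K)$.
\end{proof}

\section{Strong Equilibria without Linear Programming}
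\label{sec:main}

\subsection{Set Cover and Facility Location Games}

In facility location, a \emph{star} consists of a facility $f$ and the
connections $(k,f)$ of an allowed set of players, its \emph{members}. It
is a \emph{star of $B$} if it comprises exactly the resources of $B$ at
$f$. In set cover, a star is a single resource, its members are its
elements, and the stars of $B$ are the resources in $B$. In both cases
the stars of $B$ are disjoint, and $B$ satisfies exactly their members.
These players remain satisfied if we keep only the stars they belong to.

\begin{theorem}
  \label{theo:main}
  For every core vector $\gamma$ of a set cover or CRFL game there is a
  SE in which each player $k$ has cost $\gamma_k$.
\end{theorem}

\begin{proof}
  Assign each player to one star of $R^*$ of which she is a member. By
  \eqref{eq:core}, the shares assigned to a star sum to at most its
  cost. But all shares together sum to $c(R^*)$, which is at least the
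  total cost of the stars. So the shares assigned to each star sum to
  exactly its cost, and we use them to buy it. In facility location,
  player $k$ first puts $\min\{\gamma_k, c(k,f)\}$ on her own connection
  $(k,f)$ in her star, and the leftover shares then cover the rest of
  the star in any way. In the resulting state $s$ every player $k$ is
  satisfied and pays $\gamma_k$.

  Let a coalition $C$ deviate, and let $s'$ be the new state. Let $B$ be
  the union of the stars of the set bought in $s'$, and let $D$ be the
  set of their members, i.e., of all satisfied players. We may assume $C
  \subseteq D$, as otherwise some deviator does not gain. We claim that
  \emph{only players in $D$ pay for $B$}. Indeed, let $k \notin C$ pay
  towards one of these stars. In set cover, she pays only for a set
  containing her. In facility location, the star is at her assigned
  facility $f$, and either it contains her connection $(k,f)$, or she
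  pays for another resource and so has bought $(k,f)$ herself. In every
  case she is a member of the star, so $k \in D$.

  As $B$ satisfies $D$, inequality \eqref{eq:core} and the claim give
  \[
  \gamma(D) \;\le\; c(B) \;\le\; \sum_{k \in D} |s'_k|
  \;=\; \sum_{k \in C} |s'_k| + \gamma(D \setminus C).
  \]
  Thus $\sum_{k \in C} |s'_k| \ge \gamma(C)$, and the members of $C$
  cannot all gain.
\end{proof}

With Proposition~\ref{prop:converse}, this proves the equivalence of
core and SE in set cover and UFL games.

\subsection{The Integrality Gap}

It remains to express the condition by linear programs. The
criterion is due to~\cite{DIN,GS}, and we include the standard
argument. Write $A(\sigma)$ for the set of members of a star $\sigma$,
and consider the dual pair
\begin{gather}
  \min\Big\{ \sum_\sigma c(\sigma) z_\sigma \;:\; z \ge 0,\;
  \sum_{\sigma : k \in A(\sigma)} z_\sigma \ge 1 \text{ for all } k \Big\},
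  \label{eq:primal}\\
  \max\big\{ \gamma(K) \;:\; \gamma \ge 0,\;
  \gamma(A(\sigma)) \le c(\sigma) \text{ for all stars } \sigma \big\}.
  \label{eq:dual}
\end{gather}
For set cover, \eqref{eq:primal} is the usual relaxation. For CRFL it is
the conic relaxation of~\cite{GS,Hoefer}, written in the multipliers of
the stars that span the cones. For UFL the usual relaxation minimizes
$\sum_f c(f) y_f + \sum_{k,f} c(k,f) x_{kf}$ subject to $\sum_f x_{kf}
\ge 1$ and $y_f \ge x_{kf} \ge 0$. Its dual maximizes $\gamma(K)$ over
$\gamma,\delta \ge 0$ with $\gamma_k - \delta_{kf} \le c(k,f)$ and
$\sum_k \delta_{kf} \le c(f)$. A suitable $\delta$ exists exactly if
$\sum_k \max\{0, \gamma_k - c(k,f)\} \le c(f)$ for all $f$, which is
equivalent to the star constraints in \eqref{eq:dual}. So in every case
strong duality shows that the relaxation has the value of
\eqref{eq:dual}. This value is at most $\opt(K)$, and \emph{integrality
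gap 1} means that it equals $\opt(K)$.

\begin{proposition}[\cite{DIN,GS}]
  \label{prop:gap}
  A set cover or CRFL game has a non-empty core if and only if the
  integrality gap is 1.
\end{proposition}

\begin{proof}
  The star constraints are instances of \eqref{eq:core}. Conversely,
  for $\gamma \ge 0$ they imply \eqref{eq:core}: if $B$ satisfies every
  member of $C$, then summing over the stars of $B$ gives $\gamma(C) \le
  \sum_\sigma \gamma(A(\sigma)) \le \sum_\sigma c(\sigma) \le c(B)$.
  Hence the core is the set of feasible solutions of \eqref{eq:dual}
  with value $\opt(K)$.
\end{proof}

Theorem~\ref{theo:main} and Propositions~\ref{prop:converse}
and~\ref{prop:gap} together give the full characterization.

\begin{theorem}[Hoefer~\cite{Hoefer}]
  \label{theo:char}
  For a set cover or UFL game the following are equivalent: a SE
  exists; the core is non-empty; the integrality gap is 1. Moreover, the
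  cost vectors of SE are exactly the core vectors, so every SE has total
  cost $\opt(K)$.
\end{theorem}

\section{Extensions}
\label{sec:ext}

\subsection{Connection-Restricted Facility Location}

Hoefer~\cite{Hoefer} derives a SE from a non-empty core when every
$\mathcal{A}_f$ is closed under subsets, and he asks whether core and SE
are equivalent in all CRFL games. Theorem~\ref{theo:main} gives this
implication in general. The converse was proved under free disposal,
and without that assumption it fails even in the closed case.

\begin{proposition}
  There is a CRFL game with downward closed families $\mathcal{A}_f$
  that has a SE and an empty core.
\end{proposition}

\begin{proof}
  Take two players and two facilities $f,g$ of cost 0. Facility $f$
  admits at most one player, and $g$ is unrestricted. Connections to $f$
  cost 1, and connections to $g$ cost 2. Then $\opt(\{1\}) = \opt(\{2\})
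  = 1$ and $\opt(K) = 3$, so the core is empty. Let player 1 buy $(1,f)$
  and player 2 buy $(2,g)$. Alone, player 1 must pay at least 1. Player
  2 must pay at least 2, because $(1,f)$ stays bought and keeps her out
  of $f$. Together they must pay at least 3. So this state is a SE.
\end{proof}

\subsection{Connection Games}

In a \emph{connection game} the resources are the edges of a directed or
undirected graph, and player $k$ needs a path from her source to her
sink. Let $\mathcal{P}_k$ be the set of these paths. The \emph{Flow-LP}
asks for capacities $y \ge 0$ of least cost $\sum_e c(e) y_e$ that admit
a unit flow for each player separately. With flows decomposed into
paths, its dual maximizes $\gamma(K)$ over $\gamma, p \ge 0$ subject to
\[
\gamma_k \le p_k(P) \quad (k \in K,\ P \in \mathcal{P}_k),
\qquad \sum_k p_k(e) \le c(e) \quad (e \in R).
\]
In these games a non-empty core does not guarantee a SE~\cite{Hoefer},
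but an integral optimum does. The proof below is Hoefer's dual
construction. Reading $p_k$ as personalized (Lindahl) prices lets us
omit his reduced programs.

\begin{proposition}[Hoefer~\cite{Hoefer}]
  If the Flow-LP has an integral optimum, then the connection game has a
  SE.
\end{proposition}

\begin{proof}
  By strong duality some dual solution has $\gamma(K) = c(R^*)$. Since
  $R^*$ contains a path for each player, $c(R^*) = \gamma(K) \le \sum_k
  p_k(R^*) \le c(R^*)$, and equality holds throughout. So if each $k$
  pays $p_k(e)$ on the edges $e \in R^*$ and nothing elsewhere, then
  $R^*$ is bought and $k$ has cost $\gamma_k$. Suppose a coalition $C$
  deviates and the bought set $B$ satisfies its members. Then they pay
  at least $c(B) - \sum_{k \notin C} p_k(B) \ge \sum_{k \in C} p_k(B) \ge
  \gamma(C)$ in total, so they cannot all gain.
\end{proof}

\section{Conclusions and Open Problems}

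In set cover and facility location, core shares can be spent so that
no player's money is of use to others unless she is served as well.
This alone makes the resulting state a SE. It would be interesting to
know which network design games admit such payments. It also remains
open to characterize the CRFL games that have a SE, since there a
non-empty core is sufficient but not necessary.

\end{document}
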